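\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\cond}{cond}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
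\newtheorem{mydef}[lemma]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Weak approximation on norm one tori]{Counting norm one tori with weak approximation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koymans and Rome counted, for every finite abelian group $A$, the $A$-extensions of $\Q$ of bounded discriminant whose norm one torus satisfies weak approximation. We give a short proof of their theorem, with an explicit logarithmic saving in the error term.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a finite abelian group and let $K/\Q$ be a Galois extension with group $A$. The elements of $K$ of norm $1$ are the rational points of a torus $R^1_{K/\Q}\mathbb{G}_m$. This torus satisfies \emph{weak approximation} if its rational points are dense in the product of its $\Q_v$-points over all places $v$. For cyclic $A$ this is always so. For other groups it depends on $K$, and one may ask how often it happens.

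The total number of $A$-extensions of bounded discriminant is given by a theorem of Wright \cite{Wright}. Frei--Loughran--Newton \cite{FLN, FLNc} determined the groups for which weak approximation holds for a positive proportion of them, and Rome \cite{Rome} found an asymptotic formula for $A = (\Z/2\Z)^2$. The general case is due to Koymans--Rome \cite[Theorem 1.1]{KR}. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}
\label{thm:main}
Let $A \neq 0$ be a finite abelian group, let $\ell$ be the least prime dividing $|A|$, and put
\begin{equation}
\label{eAlpha}
\alpha(A) = \sum_{a \in A[\ell] - \{0\}} \frac{|\{b \in A : a \wedge b = 0 \textup{ in } \wedge^2 A\}|}{(\ell - 1) \cdot |A|}.
\end{equation}
There is a constant $C(A) > 0$ such that for all $0 < \delta < \ell/|A|$ and all $X \geq 100$
\begin{multline*}
\#\{K/\Q : |\Disc(K/\Q)| \leq X,\ \Gal(K/\Q) \cong A,\ R^1_{K/\Q}\mathbb{G}_m \textup{ satisfies weak approximation}\} \\
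= C(A) X^{\frac{\ell}{|A|(\ell - 1)}} (\log X)^{\alpha(A) - 1} + O_{A, \delta}\left(X^{\frac{\ell}{|A|(\ell - 1)}} (\log X)^{\alpha(A) - 1 - \delta}\right).
\end{multline*}
\end{theorem}

By duality, $a \wedge b = 0$ if and only if the restriction map $\Hom(\wedge^2 A, \Q/\Z) \to \Hom(\wedge^2 (\Z a + \Z b), \Q/\Z)$ vanishes. So \eqref{eAlpha} is the exponent of \cite{KR}, where the theorem is stated for an unspecified $\delta > 0$.

\subsection{The Hasse norm principle}
By Voskresenski\u{\i}'s exact sequence \cite{Vosk}, the orders of the defect of weak approximation and of the Tate--Shafarevich group of $R^1_{K/\Q}\mathbb{G}_m$ have product $|\wedge^2 A|$. If this number is prime, then exactly one of the two groups is trivial. As observed in \cite{KR}, Theorem \ref{thm:main} then also counts the $A$-extensions that fail the Hasse norm principle.

\subsection{Proof structure}
Weak approximation is a condition on the Frobenius element at each ramified prime. As in \cite{KR}, we detect it by attaching a character $\xi_p$ of $A$ to each such prime $p$. The two proofs differ in how they evaluate the resulting sum.

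Koymans and Rome fix the $A/A[\ell]$-subextension and reduce to a count of multicyclic fields, which has to be uniform in the fixed field. They obtain this count by the method of linked variables of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. That requires a bilinear sieve over $\Q(\zeta_\ell)$, a probabilistic choice of generators of inertia, and a classification of the largest unlinked sets of variables. We know of no other proof of Theorem \ref{thm:main}; related later work \cite{CKR, KL} also uses linked variables. All of these steps are replaced here by three observations. Call a prime large if it exceeds a parameter $z$ of size roughly $\exp((\log X)^\epsilon)$.

\begin{enumerate}
\item As a function of a single large ramified prime $q$, the summand is a Hecke character of $\Q(\zeta_\ell)$. Very few non-trivial Hecke characters fail to cancel over the large primes (Proposition \ref{pExc}), so we can discard every field that might produce one. All the cancellation we need then comes from varying one prime.
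\item Because the map onto $A$ is surjective, at most one value of $\xi_q$ makes this Hecke character trivial (Lemma \ref{lUnique}). So in the terms that do not cancel, all large primes with the same inertia group carry the same $\xi_q$. This takes the place of the combinatorics, and it uses nothing about the structure of $\wedge^2 A$.
\item The remaining terms give the asymptotic formula with a leading constant $C_z$ that depends on $z$ but not on $X$. We need not compute it: the same $z$ serves a long range of $X$, and this forces $C_z$ to converge at the required rate. One auxiliary field, fixed once and for all, shows that the limit is positive.
\end{enumerate}

Sections \ref{sec:par}--\ref{sec:tools} contain the preliminaries, and Sections \ref{sec:charsum}--\ref{sec:main} prove Theorem \ref{thm:main}. No result of \cite{KR} is used. Section \ref{sec:explicit} gives an example.

\begin{remark}
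Several ingredients are borrowed. The correspondence in Lemma \ref{lIdeals} and the use of Theorems \ref{tLSD} and \ref{tHecke}(ii) for this problem follow \cite{KR}. Working with individual prime factors, and discarding the multiples of a bad modulus, are features of Kane's work on Selmer groups \cite{Kane}. The proof of Proposition \ref{pExc} is the familiar high moment form of the large sieve, in the tradition of Linnik \cite{Linnik} and Elliott \cite{Elliott}. Lemma \ref{lBase} is the construction of Scholz and Reichardt (see \cite[Chapter 2]{Serre}).
\end{remark}

\subsection{Notations and conventions}
\begin{itemize}
\item We put $d = |A|$, $V = A[\ell]$, $\alpha = \alpha(A)$ and $A^\vee = \Hom(A, \mathbb{C}^\times)$. Note that $\gcd(d, \ell - 1) = 1$.
\item A \emph{line} is a subgroup of $A$ of order $\ell$, and $L$ always denotes a line. We fix an ordering of the lines and, for each of them, an isomorphism $\iota_L : \mu_\ell \to L$.
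\item We put $k = \Q(\zeta_\ell)$, with ideal norm $\Nm$ and $\ell$-th power residue symbol $\leg{\cdot}{\cdot}$. For $\ell = 2$ this is the Jacobi symbol. The non-trivial character modulo $4$ is $\chi_4$.
\item The letters $p, q$ denote prime numbers, $\fq$ denotes a prime ideal of $k$, and $\omega(n)$ is the number of prime divisors of $n$.
\item The number $0 < \epsilon \leq 1/4$ is fixed, $x$ is sufficiently large, and $z$ is any real number with
\begin{equation}
\label{eRange}
(\log x)^{\epsilon/2} \leq \log z \leq (\log x)^\epsilon.
\end{equation}
In particular $z$ exceeds any fixed power of $\log x$. A prime is \emph{large} if it exceeds $z$, and \emph{small} otherwise. Implied constants may depend on $A$ and $\epsilon$.
\end{itemize}

\section{Parametrisation of abelian extensions}
\label{sec:par}
The Kronecker--Weber theorem identifies $\Gal(\Q^{\mathrm{ab}}/\Q)$ with $\prod_p \Z_p^\times$. A continuous homomorphism $\phi : G_\Q \to A$ is therefore a family of continuous homomorphisms $\phi_p : \Z_p^\times \to A$, almost all zero. There are at most $d^2$ choices for each $\phi_p$. Put
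\[
I_p = \phi_p(\Z_p^\times), \qquad F_p = F_p(\phi) = \sum_{q \neq p} \phi_q(p).
\]
The inertia group at $p$ is $I_p$, and the decomposition group is $I_p + \Z F_p$. The map $\phi$ is surjective if and only if the $I_p$ generate $A$, and every field with group $A$ arises from $|\Aut(A)|$ surjections. For $n \geq 1$ free of ramified primes, we write $\phi(n)$ for the sum of $\phi_p(n)$ over the ramified $p$. Thus $\eta \circ \phi$ is a Dirichlet character for every $\eta \in A^\vee$.

Define the height of $\phi$ by
\[
H(\phi) = \prod_p H(\phi_p), \qquad H(\phi_p) = \prod_{\eta \in A^\vee} \cond(\eta \circ \phi_p)^{\frac{\ell}{d(\ell - 1)}}.
\]
If $\phi$ is surjective with field $K$, then $H(\phi) = |\Disc(K/\Q)|^{\frac{\ell}{d(\ell - 1)}}$ by the conductor--discriminant formula.

\begin{lemma}
\label{lHeight}
Suppose that $\phi_p \neq 0$. Then $H(\phi_p) \geq p$, with equality if $I_p$ is a line and $p \neq \ell$. If $I_p$ is not a line, then $H(\phi_p) \geq p^{1 + 1/\ell^2}$.
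\end{lemma}

\begin{proof}
Exactly $d(1 - 1/|I_p|)$ of the characters $\eta \circ \phi_p$ are non-trivial. Each of these has conductor at least $p$, with equality if $p \nmid |I_p|$. Finally $|I_p| \geq \ell$, and $|I_p| \geq \ell + 1$ if $I_p$ is not a line.
\end{proof}

It follows that for all squarefree $m \geq 1$
\begin{equation}
\label{eTrivial}
\sum_{\substack{H(\phi) \leq x \\ \phi_p \neq 0 \text{ for all } p \mid m}} \frac{1}{H(\phi)} \leq \prod_{p \mid m} \frac{d^2}{p} \prod_{p \leq x} \left(1 + \frac{d^2}{p}\right) \ll \frac{(\log x)^{d^2}}{m^{1/2}}.
\end{equation}

\begin{lemma}
\label{lIdeals}
Let $q \neq \ell$. The surjections $\Z_q^\times \to L$ are the maps $n \mapsto \iota_L\leg{n}{\fq}$ with $\Nm\fq = q$, and these maps are distinct. There are $\ell - 1$ of them if $q \equiv 1 \bmod \ell$, and none otherwise.
\end{lemma}

\begin{proof}
If $q \not\equiv 1 \bmod \ell$, there are no such surjections and no such ideals. Otherwise $q$ splits completely in $k$. We have $\leg{n}{\sigma\fq} = \sigma\leg{n}{\fq}$ for $n \in \Z$ and $\sigma \in \Gal(k/\Q)$, so the $\ell - 1$ primes above $q$ give the $\ell - 1$ characters of $\Z_q^\times$ of order $\ell$.
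\end{proof}

\section{Criterion for weak approximation}
\label{sec:crit}
The following criterion is a consequence of classical theorems of Tate and Voskresenski\u{\i}.

\begin{theorem}[{\cite[Lemma C6]{FLNc}}]
\label{tCrit}
Let $\Gal(K/\Q) = A$. Then $R^1_{K/\Q}\mathbb{G}_m$ satisfies weak approximation if and only if $\wedge^2 D \to \wedge^2 A$ is the zero map for the decomposition group $D$ of every place.
\end{theorem}

For a subgroup $I$ of $A$, put
\[
I^\perp = \{b \in A : a \wedge b = 0 \text{ for all } a \in I\}, \qquad I^\ast = \{\eta \in A^\vee : \eta(I^\perp) = 1\}, \qquad \kappa(I) = \frac{|I^\perp|}{d} = \frac{1}{|I^\ast|}.
\]
Every cyclic $I$ satisfies $I \subseteq I^\perp$, so the infinite place imposes no condition. Hence weak approximation holds for a surjection $\phi$ if and only if
\begin{equation}
\label{eWA}
I_p \subseteq I_p^\perp \quad \text{and} \quad F_p \in I_p^\perp \qquad \text{for all } p.
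\end{equation}
Each line has $\ell - 1$ generators and satisfies $L \subseteq L^\perp$, so
\begin{equation}
\label{eAlpha2}
\alpha = \sum_L \kappa(L), \qquad \kappa(L) \geq \ell/d.
\end{equation}
To prove that $C(A) > 0$ we will need one solution of \eqref{eWA}.

\begin{lemma}
\label{lBase}
There is a surjection $\theta : G_\Q \to A$, unramified at $2$ and $\ell$, such that $F_p(\theta) = 0$ for every ramified prime $p$.
\end{lemma}

\begin{proof}
Let $a_1, \dots, a_n$ generate $A$. Choose successively primes $p_i$ that split completely in the field generated by $\zeta_{4d p_1 \cdots p_{i - 1}}$ and the $d$-th roots of $p_1, \dots, p_{i - 1}$. Then $p_i \equiv 1 \bmod 4d$, and $p_i$ is a $d$-th power modulo $p_j$ whenever $i \neq j$. Let $\theta_{p_i}$ be a surjection $\Z_{p_i}^\times \to \FF_{p_i}^\times \to \Z a_i$, and let $\theta_p = 0$ for all other $p$.
\end{proof}

\section{Analytic tools}
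\label{sec:tools}
\subsection{Sums of multiplicative functions}
We use the Landau--Selberg--Delange theorem in the following form.

\begin{theorem}[{\cite[Theorem 13.2]{Kou}}]
\label{tLSD}
Let $f$ be a multiplicative function supported on squarefree integers, with $|f(p)| \leq d$ for all $p$. Let $Q \geq 3$ and $\beta \geq 0$, and suppose that for every $B > 0$
\[
\sum_{p \leq y} f(p) \log p = \beta y + O_B\left(y (\log y)^{-B}\right) \qquad (y \geq Q).
\]
Then for $\log y \geq (\log Q)^2$ we have
\[
\sum_{n \leq y} f(n) = \frac{y (\log y)^{\beta - 1}}{\Gamma(\beta)} \prod_p \left(1 + \frac{f(p)}{p}\right)\left(1 - \frac{1}{p}\right)^\beta + O\left(y (\log y)^{\beta - 2} (\log Q)^{c_1}\right),
\]
where $1/\Gamma(0) = 0$. Here $c_1 > 0$ depends only on $d$, and the implied constant depends only on $d$ and the implied constants in the hypothesis.
\end{theorem}

\subsection{Character sums over primes}
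For a ray class character $\rho$ of $k$ (a Dirichlet character if $\ell = 2$), put $\pi(y, \rho) = \sum_{\Nm\fq \leq y} \rho(\fq)$. We need two standard estimates.

\begin{theorem}
\label{tHecke}
Let $\rho$ be a non-principal ray class character of $k$ modulo $\fm$, and let $y \geq 3$.
\begin{enumerate}
\item[(i)] We have $\sum_{\fa} \rho(\fa) e^{-\Nm\fa/y} \ll \Nm\fm \cdot y^{1/2}$, where $\fa$ runs over the non-zero integral ideals.
\item[(ii)] If $B > 0$ and $\Nm\fm \leq (\log y)^B$, then $\pi(y, \rho) \ll_B y (\log y)^{-B}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The sum in (i) equals $\frac{1}{2\pi i}\int_{(2)} L(s, \rho) \Gamma(s) y^s \, ds$. Move the contour to $\mathrm{Re}(s) = 1/2$, where the convexity bound \cite[Chapter 5]{IK} gives $L(s, \rho) \ll \Nm\fm \cdot |s|^\ell$. Part (ii) is the Siegel--Walfisz theorem for the fixed field $k$, see \cite{Goldstein}.
\end{proof}

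From now on we identify a ray class character with the primitive character inducing it. Let $m(\rho)$ be the product of the primes $p \neq \ell$ above which $\rho$ ramifies. If $\rho^d = 1$, then $\rho$ is tame away from $d$. Its conductor exponents above $d$ are bounded, because the $d$-th powers are open in each local unit group. So its conductor has norm $O(m(\rho)^\ell)$.

\begin{proposition}
\label{pExc}
Fix $B \geq 1$. Call $\rho$ \emph{exceptional} if $\rho \neq 1$, $\rho^d = 1$, $m(\rho) \leq x$ and $|\pi(y, \rho)| > y (\log x)^{-B}$ for some $y \in [z, x]$. Then
\[
\sum_{\rho \textup{ exceptional}} m(\rho)^{-1/2} \ll_B (\log x)^{-B}.
\]
\end{proposition}

\begin{proof}
By \eqref{eRange} and Theorem \ref{tHecke}(ii), applied with a sufficiently large exponent, every exceptional $\rho$ has $m(\rho) > (\log x)^{20B + 24}$. By dyadic summation, it is therefore enough to prove that
\begin{equation}
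\label{eFew}
\#\{\rho \text{ exceptional} : m(\rho) \leq M\} \ll M^{1/4} (\log x)^{4B + 6} \qquad (2 \leq M \leq 2x).
\end{equation}
Put $\Delta = (\log x)^{-B - 1}$. For $y \geq z$, the sum $\pi(\cdot, \rho)$ changes by $O(\Delta y)$ on the interval $[y, (1 + \Delta)y]$. So each exceptional $\rho$ satisfies $|\pi(y, \rho)| \geq \Delta y$ at one of the $O(\Delta^{-2})$ points $y = z(1 + \Delta)^i$ in $[z, x]$. Fix such a point, and suppose that it serves for $R \geq 1$ of the characters in \eqref{eFew}.

Let $j = \lceil 8\ell \log M/\log z \rceil$. We have $\pi(y, \rho)^j = \sum_{\Nm\fa \leq y^j} b(\fa)\rho(\fa)$, with coefficients $0 \leq b(\fa) \leq j^j$ independent of $\rho$. Summing over our $R$ characters, we obtain
\[
R(\Delta y)^j \leq \sum_\rho e_\rho \pi(y, \rho)^j \leq j^j \sum_{\Nm\fa \leq y^j} \Big|\sum_\rho e_\rho \rho(\fa)\Big|
\]
for suitable $e_\rho$ of modulus $1$. Apply the Cauchy--Schwarz inequality, insert the weight $e^{1 - \Nm\fa/y^j}$, extend the sum to all $\fa$ and expand the square. For $\rho \neq \rho'$, the product $\rho\overline{\rho'}$ is non-principal to a modulus of norm $O(M^{2\ell})$. Hence Theorem \ref{tHecke}(i) gives
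\[
R^2 (\Delta y)^{2j} \ll j^{2j} y^j \left(R y^j + R^2 M^{2\ell} y^{j/2}\right),
\]
uniformly in $j$. Since $j \leq \log x$, $y \geq z$ and $M^{2\ell} \leq z^{j/4}$, it follows that
\[
1 \ll (\log x)^{(2B + 4)j} \left(R^{-1} + z^{-j/4}\right).
\]
The second term contributes $o(1)$. Therefore
\[
R \ll (\log x)^{(2B + 4)j} \leq (\log x)^{2B + 4} M^{8\ell(2B + 4)\log\log x/\log z} \leq (\log x)^{2B + 4} M^{1/4},
\]
and \eqref{eFew} follows on summing over the points $y$.
\end{proof}

\section{The character sum}
\label{sec:charsum}
Let $\cN(x)$ be the number of surjections $\phi$ with $H(\phi) \leq x$ that satisfy \eqref{eWA}. Let $\Phi$ be the set of all $\phi$, surjective or not, such that $I_p \subseteq I_p^\perp$ for every $p$ and such that $I_q$ is a line for every large ramified $q$. The latter condition is harmless. Indeed, arguing as for \eqref{eTrivial}, the number of $\phi$ of height at most $x$ that violate it is
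\[
\ll x (\log x)^{d^2} \sum_{q > z} q^{-1 - 1/\ell^2} \ll \frac{x}{\log x}.
\]

\begin{mydef}
A \emph{term} is a pair $t = (\phi, \xi)$ with $\phi \in \Phi$ and $\xi = (\xi_p)_p \in \prod_p I_p^\ast$. It is \emph{surjective} if $\phi$ is. We put
\[
H(t) = H(\phi), \qquad \kappa(t) = \kappa(\phi) = \prod_p \kappa(I_p), \qquad T(t) = \prod_p \xi_p(F_p) = \prod_p \prod_{q \neq p} \xi_p(\phi_q(p)).
\]
A \emph{type} is a pair $(L, \eta)$ with $\eta \in L^\ast$. If $I_q$ is a line, then $(I_q, \xi_q)$ is the type of $q$.
\end{mydef}

Note that $\xi_p = 1$ for unramified $p$, and that each $\phi \in \Phi$ belongs to exactly $1/\kappa(\phi)$ terms. By \eqref{eWA} and orthogonality of characters,
\begin{equation}
\label{eExpand}
\cN(x) = \sum_{\substack{t \text{ surjective} \\ H(t) \leq x}} \kappa(t) T(t) + O\left(\frac{x}{\log x}\right).
\end{equation}

\subsection{Adding one prime}
For $\eta \in A^\vee$, define $\pair{\eta}{L} \in \{0, \dots, \ell - 1\}$ by $\eta(\iota_L(\zeta_\ell)) = \zeta_\ell^{\pair{\eta}{L}}$. To a term $t$ and a type $(L, \eta)$ we attach
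\[
r_L = \prod_p p^{\pair{\xi_p}{L}}, \qquad \rho_{t, L, \eta}(\fa) = \leg{r_L}{\fa} \eta(\phi(\Nm\fa)).
\]
By Artin reciprocity, $\rho_{t, L, \eta}$ is a ray class character of $k$. Its order divides $d$, and it ramifies only above $\ell$, $\infty$ and the primes ramified in $\phi$.

Let $\fq$ have prime norm $q \neq \ell$, with $q$ unramified in $\phi$. We write $t + (L, \eta, \fq)$ for the term obtained from $t$ by setting $\phi_q = \iota_L\leg{\cdot}{\fq}$ and $\xi_q = \eta$.

\begin{lemma}
\label{lAdd}
Let $t^+ = t + (L, \eta, \fq)$. Then
\[
H(t^+) = qH(t), \qquad \kappa(t^+) = \kappa(L)\kappa(t), \qquad T(t^+) = T(t)\rho_{t, L, \eta}(\fq).
\]
For every type $(L', \eta')$ we have
\begin{equation}
\label{eChange}
\rho_{t^+, L', \eta'}(\fa) = \rho_{t, L', \eta'}(\fa) \leg{q}{\fa}^{\pair{\eta}{L'}} \leg{\Nm\fa}{\fq}^{\pair{\eta'}{L}}.
\end{equation}
In particular, $\rho_{t^+, L, \eta'} = \rho_{t, L, \eta'}$ for all $\eta' \in L^\ast$.
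\end{lemma}

\begin{proof}
The new factors in $T$ are $\eta(\phi(q))$ and $\prod_{p \neq q} \xi_p\big(\iota_L\leg{p}{\fq}\big) = \leg{r_L}{\fq}$. The other formulas follow from Lemma \ref{lHeight} and the definitions. If $L' = L$, both exponents in \eqref{eChange} vanish because $L \subseteq L^\perp$.
\end{proof}

\begin{lemma}
\label{lUnique}
Let $t$ be surjective. For each line $L$, there is at most one $\eta \in L^\ast$ with $\rho_{t, L, \eta} = 1$.
\end{lemma}

\begin{proof}
Let $\eta$ be the quotient of two solutions. Then $\eta \circ \phi$ is trivial on all but finitely many primes $q \equiv 1 \bmod \ell$, so it is induced by a character modulo $\ell$. Its order therefore divides $\gcd(d, \ell - 1) = 1$. Since $\phi$ is surjective, $\eta = 1$.
\end{proof}

\subsection{Stable terms}
We now single out the terms that make up the main term. Let $\cC = \{1\}$ if $\ell > 2$ and $\cC = \{1, \chi_4\}$ if $\ell = 2$. Let $n_L$ be the product of the large primes $q$ with $I_q = L$.

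\begin{mydef}
Let $t$ be a surjective term. A line $L$ is \emph{stable} for $t$ if either $n_L = 1$, or all primes $q \mid n_L$ have the same type $(L, \eta_L)$ and $\rho_{t, L, \eta_L} \in \cC$. The term $t$ is \emph{stable} if every line is stable, and \emph{unstable} otherwise.
\end{mydef}

For a set $S$ of primes, let $t_S$ be obtained from $t$ by replacing $(\phi_p, \xi_p)$ with $(0, 1)$ for all $p \notin S$. Taking for $S$ the set of small primes defines the \emph{small part} of $t$, and of $\phi$. The \emph{shape} of $t$ consists of its small part and the set of types of its large ramified primes. The shape determines whether $t$ is surjective. The next two lemmas show that it also determines stability.

\begin{lemma}
\label{lOdd}
Let $\ell > 2$ and let $t$ be surjective. Then $\rho_{t, L, \eta} = 1$ if and only if $\eta = 1$ and every $\xi_p$ is trivial on $L$.
\end{lemma}

\begin{proof}
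Suppose that $\rho_{t, L, \eta} = 1$. Comparing its values at $\fa$ and at the complex conjugate of $\fa$ gives $\leg{r_L}{\fa}^2 = 1$. As $\ell$ is odd, the character $\leg{r_L}{\cdot}$ is trivial, so $r_L$ is an $\ell$-th power in $k$. Its norm $r_L^{\ell - 1}$ is then an $\ell$-th power in $\Q$, which forces $\pair{\xi_p}{L} = 0$ for all $p$. Now $\rho_{t, L, 1} = 1$, so $\eta = 1$ by Lemma \ref{lUnique}. The converse is clear.
\end{proof}

\begin{lemma}
\label{lEven}
Let $\ell = 2$ and let $t$ be a term. Let $S$ be a set of primes such that every ramified $q \notin S$ is odd and has a line as its inertia group. Let $v_L$ be the product of the $q \notin S$ with $I_q = L$.
\begin{enumerate}
\item[(i)] We have $\rho_{t, L, \eta} \in \cC$ if and only if $\rho_{t_S, L, \eta} \in \cC$ and $\pair{\xi_q}{L} = \pair{\eta}{I_q}$ for all ramified $q \notin S$.
\item[(ii)] Suppose that, whenever $v_L > 1$, all $q \mid v_L$ have the same type $(L, \eta_L)$ and $\rho_{t, L, \eta_L} \in \cC$. Then, with products over the lines having $v_L > 1$,
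\[
T(t) = T(t_S) \prod_L \rho_{t_S, L, \eta_L}(v_L) \prod_{L < L'} (-1)^{\pair{\eta_L}{L'} \frac{v_L - 1}{2} \frac{v_{L'} - 1}{2}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eChange},
\[
\rho_{t, L, \eta} = \rho_{t_S, L, \eta} \prod_{q \notin S \text{ ramified}} \leg{q}{\cdot}^{\pair{\xi_q}{L}} \leg{\cdot}{q}^{\pair{\eta}{I_q}}.
\]
If the two exponents at $q$ agree, then the factor at $q$ lies in $\cC$ by quadratic reciprocity. If they differ, then this factor ramifies at $q$, and no other factor does. This proves (i).

For (ii), sort the factors $\xi_p(\phi_q(p))$ of $T(t)$. Those with $p, q \in S$ give $T(t_S)$. Those with exactly one prime in $S$ give the first product, by Lemma \ref{lAdd}. The rest give $\prod_{L \neq L'} \leg{v_L}{v_{L'}}^{\pair{\eta_L}{L'}}$. Since $\pair{\eta_L}{L'} = \pair{\eta_{L'}}{L}$ by (i), quadratic reciprocity completes the proof.
\end{proof}

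\begin{corollary}
\label{cShape}
The set of stable lines of a surjective term depends only on its shape. If $t$ is stable, then $T(t)$ depends only on the shape of $t$ and the values $\chi_4(n_L)$.
\end{corollary}

\begin{proof}
Let $S$ be the set of small primes. For $\ell = 2$, apply Lemma \ref{lEven}, noting that $\rho_{t_S, L, \eta_L} \in \cC$ in part (ii). For $\ell > 2$, the first claim follows from Lemma \ref{lOdd}. If $t$ is stable, that lemma also shows that $\xi_p(\phi_q(p)) = 1$ whenever $p$ or $q$ is large, so $T(t) = T(t_S)$.
\end{proof}

\section{Oscillation of characters}
\label{sec:osc}
\begin{proposition}
\label{pOsc}
The unstable terms contribute $O(x/\log x)$ to \eqref{eExpand}.
\end{proposition}

\begin{proof}
Let $t^+$ be an unstable term and let $L$ be its first unstable line. Let $\cQ(t^+)$ be the set of primes $q \mid n_L$ with $\rho_{t^+, L, \xi_q} \neq 1$. This set is non-empty, as otherwise $L$ would be stable by Lemma \ref{lUnique}. So the contribution in question is
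\begin{equation}
\label{eMarked}
\sum_{\substack{t^+ \text{ unstable} \\ H(t^+) \leq x}} \ \sum_{q \in \cQ(t^+)} \frac{\kappa(t^+)T(t^+)}{|\cQ(t^+)|}.
\end{equation}
By Lemma \ref{lIdeals}, for each pair $(t^+, q)$ we can write $t^+ = t + (L, \eta, \fq)$ with $\Nm\fq = q$ in exactly one way.

Fix a triple $(t, L, \eta)$ that arises like this. Put $\rho = \rho_{t, L, \eta}$ and $y = x/H(t)$, so that $\rho \neq 1$, $m(\rho) \leq x$ and $z < y \leq x$. Let $\fq$ range over all ideals whose norm is a prime $q \in (z, y]$ unramified in $t$. The terms $t^+ = t + (L, \eta, \fq)$ all have the same shape. They are therefore surjective with first unstable line $L$, by Corollary \ref{cShape}. By the last assertion of Lemma \ref{lAdd}, we always have $q \in \cQ(t^+)$, and $|\cQ(t^+)|$ does not depend on $\fq$. Hence exactly these $\fq$ occur with our triple in \eqref{eMarked}. By Lemma \ref{lAdd}, their contribution has modulus at most
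\[
\kappa(t) \Big|\sum_{\fq} \rho(\fq)\Big| \leq \kappa(t) \Big(|\pi(y, \rho)| + |\pi(z, \rho)| + O(y^{1/2} + \log x)\Big).
\]
The error term accounts for the prime ideals of degree greater than $1$ and those above primes ramified in $t$.

Take $B = d^2 + 1$ in Proposition \ref{pExc}. The last bound is $O(\kappa(t) y (\log x)^{-B})$ unless $\rho$ is exceptional. In that case it is $O(\kappa(t)y)$, and every prime dividing $m(\rho)$ ramifies in $t$. The weights $\kappa(t)$ of the terms with a given $\phi$ add up to $1$, and there are $O(1)$ types. By \eqref{eTrivial} and Proposition \ref{pExc}, the sum \eqref{eMarked} is therefore
\[
\ll x (\log x)^{d^2} \Big((\log x)^{-B} + \sum_{\rho \text{ exceptional}} m(\rho)^{-1/2}\Big) \ll \frac{x}{\log x}. \qedhere
\]
\end{proof}

\section{The main term}
\label{sec:main}
\subsection{Summing over the large primes}
Let $\phi \in \Phi$ have small part $\psi$. Define $\bu = (u_L)_L$ by $u_L = 0$ if $n_L = 1$ and $u_L = \chi_4(n_L)$ otherwise. We call $\bu$ \emph{full} if no entry is zero. By Dirichlet's theorem, every vector with entries in $\{0, \pm 1\}$ occurs with every small part. Put
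\[
c(\psi, \bu) = \kappa(\psi) \sum_{\xi \,:\, (\phi, \xi) \text{ stable}} T(\phi, \xi),
\]
the sum being empty if $\phi$ is not surjective.

\begin{lemma}
\label{lCoeff}
For given $z$, the number $c(\psi, \bu)$ depends only on $\psi$ and $\bu$, and $0 \leq c(\psi, \bu) \ll 1$.
\end{lemma}

\begin{proof}
A stable $\xi$ is specified by $(\xi_p)_{p \leq z}$ and by one character $\eta_L$ for each $L$ with $u_L \neq 0$. There are $O(1/\kappa(\psi))$ choices for these data, which gives the upper bound. Together with $\psi$ they determine the shape, so the first claim follows from Corollary \ref{cShape}. Finally, $\rho_{(\phi, \xi), L, \eta}$ is multiplicative in $(\xi, \eta)$ and $\cC$ is a group. So for surjective $\phi$ the stable $\xi$ form a group. As $T(\phi, \cdot)$ is a character of this group, its sum is non-negative.
\end{proof}

Combining \eqref{eExpand}, Proposition \ref{pOsc} and Lemma \ref{lIdeals}, we find that
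\begin{equation}
\label{eStable}
\cN(x) = \sum_{\psi, \bu} c(\psi, \bu) W_{\bu}\left(\frac{x}{H(\psi)}\right) + O\left(\frac{x}{\log x}\right), \qquad W_{\bu}(y) = \sum_{\prod_L n_L \leq y} \ \prod_L \big((\ell - 1)\kappa(L)\big)^{\omega(n_L)}.
\end{equation}
The last sum is over the tuples $(n_L)_L$ with vector $\bu$ whose product is squarefree and composed of large primes $q \equiv 1 \bmod \ell$.

\begin{lemma}
\label{lRough}
There is a number $P_z \asymp (\log z)^{-\alpha}$, depending only on $A$ and $z$, such that for $x^{1/2} \leq y \leq x$
\[
W_{\bu}(y) = \mathbf{1}_{\bu \textup{ full}} \cdot P_z \, y (\log y)^{\alpha - 1} + O\left(y (\log y)^{\alpha - 1 - \ell/d} (\log z)^{c_1}\right).
\]
\end{lemma}

\begin{proof}
Let $\mathbf{1}_{\{1\}}$ be the indicator function of the integer $1$. As functions of $n_L$, the indicator functions of $u_L = 0$, $u_L = 1$ and $u_L = -1$ are
\[
\mathbf{1}_{\{1\}}, \qquad \tfrac{1}{2}(1 + \chi_4) - \mathbf{1}_{\{1\}}, \qquad \tfrac{1}{2}(1 - \chi_4).
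\]
So $W_{\bu}(y)$ is a fixed linear combination of sums $\sum_{n \leq y} f(n)$, one for each choice of functions $g_L \in \{1, \chi_4, \mathbf{1}_{\{1\}}\}$. Here $f$ is multiplicative, supported on squarefree integers, and
\[
f(q) = \mathbf{1}_{q > z,\ q \equiv 1 \bmod \ell} \cdot (\ell - 1) \sum_L \kappa(L) g_L(q).
\]
By the prime number theorem modulo $4\ell$, Theorem \ref{tLSD} applies uniformly in $z$, with $Q = z^2$ and $\beta = \sum_{L : g_L = 1} \kappa(L)$. Its Euler product is $\asymp (\log z)^{-\beta}$: use Mertens' theorem for the small primes, and note that the large primes contribute the tail of a fixed convergent product.

By \eqref{eAlpha2}, we have $\beta \leq \alpha - \ell/d$ unless all $g_L = 1$. That remaining choice has $\beta = \alpha$. Its coefficient is $\prod_L \frac{1}{2}$ if $\bu$ is full, and zero otherwise.
\end{proof}

Now define the finite sum
\begin{equation}
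\label{eCz}
C_z = P_z \sum_\psi \sum_{\bu \text{ full}} \frac{c(\psi, \bu)}{H(\psi)},
\end{equation}
which depends only on $A$ and $z$.

\begin{proposition}
\label{pApprox}
There is $c_2 > 0$, depending only on $A$, such that for all $z$ satisfying \eqref{eRange}
\[
\frac{\cN(x)}{x(\log x)^{\alpha - 1}} = C_z + O\left((\log z)^{c_2} (\log x)^{-\ell/d}\right).
\]
\end{proposition}

\begin{proof}
The error term in \eqref{eStable} is acceptable because $\alpha \geq \ell/d$. We truncate the sum over $\psi$ by Rankin's trick. Lemma \ref{lHeight} gives
\begin{equation}
\label{eRankin}
\sum_\psi H(\psi)^{-1 + 1/\log z} \leq \prod_{p \leq z} \left(1 + \frac{3d^2}{p}\right) \ll (\log z)^{3d^2}.
\end{equation}
So the sum of $1/H(\psi)$ over the $\psi$ with $\log H(\psi) > (\log z)^2$ is $O(z^{-1/2})$. Since trivially $W_{\bu}(y) \ll y(\log x)^d$ for $y \leq x$, these $\psi$ may be removed from both \eqref{eStable} and \eqref{eCz}. For the other $\psi$, apply Lemma \ref{lRough} with $y = x/H(\psi)$, and note that
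\[
(\log y)^{\alpha - 1} = (\log x)^{\alpha - 1}\left(1 + O\left((\log z)^2/\log x\right)\right).
\]
Summing the errors with Lemma \ref{lCoeff} and \eqref{eRankin} gives the result.
\end{proof}

\subsection{The leading constant}
\begin{proposition}
\label{pPositive}
We have $C_z \gg 1$ for all sufficiently large $z$.
\end{proposition}

\begin{proof}
Fix $\theta$ as in Lemma \ref{lBase}, and let $S$ be its set of ramified primes, which we may assume to be small. By Lemma \ref{lCoeff}, we may restrict \eqref{eCz} to the $\psi$ with the following properties:
\begin{itemize}
\item $\psi_p = \theta_p$ for all $p \in S$;
\item if $p \notin S$ ramifies in $\psi$, then $p \equiv 1 \bmod \ell$, the group $I_p$ is a line, and $\theta(p) \in V + I_p^\perp$.
\end{itemize}
Extend such a $\psi$ to a surjection $\phi \in \Phi$ by adding one large prime $n_L$ for each line $L$. We choose $n_L$ modulo $4$ so that the product $v_L$ of all $q \notin S$ with $I_q = L$ is $1$ modulo $4$. The vector $\bu$ of $\phi$ is full. Since $\phi - \theta$ takes values in $V$, we have $F_p(\phi) \equiv F_p(\theta) \bmod V$, and hence
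\begin{equation}
\label{eFrobV}
F_p(\phi) \in V + I_p^\perp \qquad \text{for all small } p.
\end{equation}

We claim that $T(t) = 1$ for every stable $t = (\phi, \xi)$. Suppose first that $\ell > 2$. By Lemma \ref{lOdd}, we have $\xi_q = 1$ for large $q$, and every $\xi_p$ is trivial on $V$. So the claim follows from \eqref{eFrobV}.

Now suppose that $\ell = 2$. Apply Lemma \ref{lEven}(i) with the set $S$ to each type $(L, \eta_L)$. It shows that, for ramified $p \notin S$, the restriction of $\xi_p$ to $V$ depends only on $I_p$. So if $p \mid v_L$, then $\xi_p$ agrees with $\eta_L$ on $V + L^\perp$. By \eqref{eFrobV}, replacing $\xi_p$ with $\eta_L$ for every $L$ and every small $p \mid v_L$ changes neither $T(t)$ nor any of the integers $r_{L'}$. After this replacement Lemma \ref{lEven}(ii) applies, and gives $T(t) = T(t_S)$ because all $v_L \equiv 1 \bmod 4$. Finally $T(t_S) = \prod_{p \in S} \xi_p(F_p(\theta)) = 1$, which proves the claim.

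If $\xi_q = 1$ for all large $q$ and $\xi_p$ is trivial on $V + I_p^\perp$ for all small $p$, then $(\phi, \xi)$ is stable. Counting these $\xi$, we deduce from the claim that
\[
c(\psi, \bu) \geq \prod_{p \leq z} \kappa(I_p) [A : V + I_p^\perp].
\]
Summing over $\psi$ gives
\[
C_z \gg P_z \prod_{\substack{p \leq z,\ p \notin S \\ p \equiv 1 \bmod \ell}} \Bigg(1 + \frac{\ell - 1}{p} \sum_{L \,:\, \theta(p) \in V + L^\perp} \kappa(L) [A : V + L^\perp]\Bigg).
\]
As $\theta$ is surjective and unramified at $\ell$, the primes $p \equiv 1 \bmod \ell$ with $\theta(p) \in V + L^\perp$ form a fixed union of residue classes of density $1/((\ell - 1)[A : V + L^\perp])$. By Mertens' theorem for arithmetic progressions and \eqref{eAlpha2}, the product is $\asymp (\log z)^\alpha$. Since $P_z \asymp (\log z)^{-\alpha}$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $0 < \delta < \ell/d$, choose $\epsilon$ with $c_2\epsilon \leq \ell/d - \delta$. Put $G(x) = \cN(x)/(x(\log x)^{\alpha - 1})$. Proposition \ref{pApprox} shows that
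\begin{equation}
\label{eG}
G(x) = C_z + O\left((\log x)^{-\delta}\right)
\end{equation}
whenever \eqref{eRange} holds. If $\log x \leq \log x' \leq (\log x)^2$, then $z = \exp((\log x)^\epsilon)$ satisfies \eqref{eRange} for both $x$ and $x'$. Hence $G(x') - G(x) \ll (\log x)^{-\delta}$ in this range. Iterating, we obtain for every $x' \geq x$
\[
G(x') - G(x) \ll \sum_{i \geq 0} (\log x)^{-2^i\delta} \ll (\log x)^{-\delta}.
\]
So $G$ tends to a limit $C_\infty$, and $G(x) = C_\infty + O((\log x)^{-\delta})$. By \eqref{eG} we have $C_\infty = \lim_{z \to \infty} C_z$, which is positive by Proposition \ref{pPositive}.

The number of fields in Theorem \ref{thm:main} is $\cN(X^{\ell/(d(\ell - 1))})/|\Aut(A)|$. This proves the theorem for large $X$, with
\[
C(A) = \frac{C_\infty}{|\Aut(A)|} \left(\frac{\ell}{d(\ell - 1)}\right)^{\alpha - 1}.
\]
Enlarging the implied constant covers all $X \geq 100$.
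\end{proof}

\section{Explicit constants}
\label{sec:explicit}
The proof does not require the value of $\lim C_z$, but in simple cases it can be read off from \eqref{eCz}. Take $A = \FF_\ell^n$ with $\ell > 2$. Then $L^\perp = L$ for every line, so $\alpha = \lambda/(\ell - 1)$ with $\lambda = (\ell^n - 1)/\ell^{n - 1}$. If $\bu$ is full, then $\phi$ is surjective and only the trivial $\xi$ is stable, by Lemma \ref{lOdd}. Thus $c(\psi, \bu) = \kappa(\psi)$, and \eqref{eCz} is an Euler product. Each of the $\ell^n - 1$ non-zero maps $\psi_\ell$ has height $\ell^2$, so
\[
C(\FF_\ell^n) = \frac{(\ell^n - \ell^{n - 1})^{1 - \alpha}}{\Gamma(\alpha) \, |\mathrm{GL}_n(\FF_\ell)|} \left(1 + \frac{\lambda}{\ell^2}\right) \prod_p \left(1 + \frac{\lambda \cdot \mathbf{1}_{p \equiv 1 \bmod \ell}}{p}\right)\left(1 - \frac{1}{p}\right)^\alpha.
\]

\begin{remark}
Section 9.1 of the arXiv version of \cite{KR} gives the same expression, except that its factor at $\ell$ is $1 + (\ell^n - 1)/\ell^2$. The extra $\ell^{1 - n}$ above arises because the decomposition group at $\ell$ must also be cyclic. This has no bearing on the statement of Theorem \ref{thm:main}.
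\end{remark}

\end{document}
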